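\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{nota}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}

\title[Recognizing braid groups among Garside groups]{Recognizing braid groups and torus knot groups among Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm which takes an arbitrary Garside monoid, decides whether its group of fractions is a braid group or a torus knot group, and if so returns an isomorphism. It follows that the Garside structures on the $n$-strand braid group $\B_n$ can be listed by increasing size, without omission or repetition. In this algorithmic sense the classification problem for these structures is solved for every $n$.

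We also show that one can decide whether a finite set of positive braids generates a Garside structure on $\B_n$, and that only finitely many Garside structures consist of positive braids. For one particular set of braids, the question was asked by Dehornoy--Digne--Godelle--Krammer--Michel and studied by Gobet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Garside group is the group of fractions of a monoid whose divisibility theory is governed by a finite lattice of \emph{simple} elements. The notion was extracted by Dehornoy and Paris~\cite{DP} from Garside's work on braids~\cite{Gar}. The multiplication table of the simples determines the group, and suffices to solve its word and conjugacy problems (see~\cite{Found}). This paper is about the third problem of Dehn: can one tell from the table which group it defines?

One group may come from very different tables. The braid group $\B_n$ is the group of fractions of the positive braid monoid $\B_n^+$, and also of the Birman--Ko--Lee monoid~\cite{BKL}. For $n=3$ one may also use $\langle\, x,y \mid x^2=y^3\,\rangle$ or $\langle\, a,b\mid aba=b^2\,\rangle$. The problem of understanding the various Garside monoids of a given group appears in Bessis' work~\cite[Section~6.4, Problem~10]{Dual} and, for $\B_n$, in the survey of Birman and Brendle~\cite[Open Problem~10]{BB}. In~\cite[Chapter~IX, Question~30]{Found} it is asked whether the braids $\sigma_1,\sigma_1\sigma_2,\dots,\sigma_1\cdots\sigma_{n-1}$ generate a Garside monoid. For $n\geq4$ they do not, by an observation of Dehornoy. Gobet~\cite{Gobet} showed that their monoid is a quotient of a Garside monoid whose group of fractions is the torus knot group $G(n-1,n)$, a proper extension of $\B_n$. Such candidates have been examined one at a time, and one may ask for a method which handles all of them.

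\begin{question}\label{q}
Can one decide whether a given Garside monoid has group of fractions $\B_n$? Can one decide whether finitely many given braids generate such a monoid?
\end{question}

If two finitely presented groups are isomorphic, an exhaustive search finds an isomorphism. The difficulty is to know when to stop searching. The solution of the isomorphism problem for hyperbolic groups~\cite{DG} and its relative versions do not apply directly, since for $n\geq4$ the quotient of $\B_n$ by its center is not relatively hyperbolic~\cite{BDMo}. Nor can one simply test whether a given homomorphism is onto: for Garside groups this is undecidable (Remark~\ref{rmq:onto}).

Our main result answers the first part of Question~\ref{q}.

\begin{theorem}\label{main}
There is an algorithm which, given a Garside monoid $M$, decides whether its group of fractions $G(M)$ is isomorphic to a braid group $\B_n$, and whether it is isomorphic to a torus knot group $G(p,q)$. If so, the algorithm returns the parameters and an isomorphism.
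\end{theorem}

No assumption is made on $M$. In particular it need not be homogeneous, and its atoms need not correspond to braids of any special kind.

By a \emph{Garside structure} on a group $K$ we mean a submonoid $M\subseteq K$ which is a Garside monoid, and such that the inclusion induces an isomorphism $G(M)\cong K$. If the center of $K$ is infinite cyclic, then exactly one of its two generators lies in $M$, and it is a Garside element (Lemma~\ref{lem:center}). The number of its divisors in $M$ is the \emph{size} of $M$.

\begin{cor}\label{cor:list}
Let $K$ be $\B_n$ with $n\geq3$, or $G(p,q)$ with $p,q\geq2$ coprime. There is an algorithm which, given $K$ and $N$, returns exactly one Garside structure of size $N$ on $K$ from each $\mathrm{Aut}(K)$-orbit, its simples being written in the standard generators of $K$.
\end{cor}

We answer the second part of Question~\ref{q} for braids of positive exponent sum. This covers all sets of nontrivial positive or quasipositive braids. Call a Garside structure on $\B_n$ \emph{graded} if its nontrivial elements have positive exponent sum.

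\begin{theorem}\label{main2}
Let $n\geq3$.
\begin{enumerate}
\item There is an algorithm which decides whether a given finite set of braids of positive exponent sum generates, as a monoid, a Garside structure on $\B_n$.
\item Only finitely many Garside structures on $\B_n$ are contained in $\B_n^+$, and they can be computed.
\item For each $r$, there are only finitely many graded Garside structures on $\B_n$ with $r$ atoms up to automorphisms of $\B_n$, and they can be computed.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{main} has two parts. We first describe the Artin generators of $\B_n$ by a sequence of operations which make sense in every Garside group and have finitely many outcomes, all computable. Take a suitable root $\gamma$ of the full twist. The centralizer of $\gamma^2$, modulo $\gamma^2$, is $\ZZ/2*\ZZ$ for every $n\geq4$. This group has so few automorphisms that it singles out a product $\tau$ of commuting half-twists, up to eight possibilities. The subgroups of finite index of the centralizer of $\tau$ then separate the factors of $\tau$. We obtain finitely many homomorphisms $\B_n\to G(M)$, one of which is an isomorphism if any isomorphism exists. In the second part we test each of them, by trying to extend the Lawrence--Krammer representation along it.

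These are decidability results. The algorithms are far from practical, they do not describe the Garside structures on $\B_n$ in closed form, and we do not settle the isomorphism problem for two arbitrary Garside groups. The closest earlier results we know of are the recognition algorithms for free groups and limit groups~\cite{GW}, which we use, and for geometric $3$-manifold groups~\cite{GMW}, where representation varieties also play a role.

Section~\ref{sec:garside} contains the Garside-theoretic tools. Section~\ref{sec:torus} treats torus knot groups, including $\B_3$, and Section~\ref{sec:braid} treats $\B_n$ for $n\geq4$. Corollary~\ref{cor:list} and Theorem~\ref{main2} are proved in Section~\ref{sec:structures}.

\section{Garside monoids and groups}\label{sec:garside}

The results of this section are essentially known. We prove those which we need in a precise effective form. All algorithms are uniform in the Garside monoid.

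\subsection{Definitions and properties}

\begin{definition}[Garside monoid]
A cancellative monoid $M$ is a \emph{Garside monoid} if
\begin{enumerate}
\item for each $x\in M$, the number of factors in a decomposition of $x$ into nontrivial elements is bounded,
\item left- and right-divisibility are lattice orders on $M$,
\item $M$ has a \emph{Garside element}, that is, an element $\Delta$ whose left-divisors are also its right-divisors and conversely, and form a finite generating set of $M$.
\end{enumerate}
The divisors of $\Delta$ are the \emph{simples}. The \emph{table} of $(M,\Delta)$ is the set of simples, with the product $xy$ defined whenever it is simple.
\end{definition}

The table gives a finite presentation of $M$ and of its group of fractions $G=G(M)$. Tables are characterized by finitely checkable conditions.

\begin{prop}[{see~\cite[Section~2]{BDM} and~\cite[Chapter~VI]{Found}}]\label{prop:table}
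A finite set $D$ with a partial product is the table of a Garside monoid if and only if
\begin{enumerate}
\item there is a unit $1$, and $(xy)w$ is defined exactly when $x(yw)$ is, the two being then equal,
\item the product is cancellative on both sides, and $xy=1$ implies $x=y=1$,
\item left- and right-divisibility are lattice orders on $D$ with the same greatest element.
\end{enumerate}
\end{prop}

Garside monoids will be given by tables. One could equally start from any finite presentation of a monoid or group known to be Garside, since a table is then found by searching through all tables and all isomorphisms.

We use the following standard facts~\cite{DP,Found}. The group $G$ contains $M$, is torsion-free and has solvable word problem. The relation $x\leq y\Leftrightarrow x^{-1}y\in M$ is a decidable lattice order on $G$, and left multiplications are lattice automorphisms. We denote the meet by $\wedge$. Every divisor of $\Delta^j$ is a product of $j$ simples, and some positive power $\Omega$ of $\Delta$, which can be computed, is central. For $m\geq0$ put
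\[
I_m=\{g\in G\mid \Omega^{-m}\leq g\leq\Omega^m\}=\{g\in G\mid g\Omega^m\in M\text{ and }g^{-1}\Omega^m\in M\}.
\]
These sets are finite, computable and closed under inversion, and their increasing union is $G$. We write $g^x=x^{-1}gx$, and $Z(a)$ for the centralizer of an element, tuple or subgroup $a$ in the ambient group.

The next lemma is close to Picantin's description of the center~\cite{Pic}.

\begin{lemma}\label{lem:center}
Let $c\in G$ be central, with $c^k=\Omega$ for some $k\geq1$. Then $c$ lies in $M$ and is a Garside element.
\end{lemma}

\begin{proof}
Put $y_j=1\wedge c\wedge\dots\wedge c^j$. Then $y_jy_1=y_j\wedge cy_j=y_{j+1}$. Since $1\leq c^k$ we have $y_k=y_{k-1}$. Hence $y_1=1$, which means $c\in M$.

Let $a$ be an atom, and suppose $a\not\leq c$, so that $a\wedge c=1$. If $a\leq c^{j+1}$ with $j\geq1$, then $c^{-j}a\leq c$ and $c^{-j}a\leq a$, whence $c^{-j}a\leq1$ and $a\leq c^j$. Descending from $a\leq\Omega=c^k$ we get $a\leq c$, a contradiction. So the left-divisors of $c$ generate $M$. They coincide with its right-divisors because $c$ is central, and they are finite in number because $c\leq\Omega$.
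\end{proof}

\subsection{Centralizers}

Generators of centralizers were computed by Franco and Gonz\'alez-Meneses~\cite{FGM}, and simultaneous conjugacy is treated in~\cite{KTV}; see also~\cite[Chapter~VIII]{Found}. We need presentations, which we get from a variant of the complex studied in~\cite{CMW}.

\begin{prop}\label{prop:cent}
Given $a\in G^k$, one can compute a finite presentation of $Z(a)$, with generators expressed as elements of $G$. Given also $b\in G^k$, one can decide whether $b=a^x$ for some $x\in G$, and find such an $x$.
\end{prop}

\begin{proof}
Choose $m$ with $a,b\in I_m^k$, and let $X=\{x\in G\mid a^x\in I_m^k\}$. An element $x$ lies in $X$ if and only if
\[
\Omega^{-m}x\leq a_ix\leq\Omega^mx\qquad(1\leq i\leq k).
\]
As left multiplications preserve meets, $X$ is closed under $\wedge$. It contains all powers of $\Omega$. Let $Y$ be the $2$-complex with vertex set $X$, an oriented edge for each pair $x<y\leq x\Omega$, and a triangle for each triple $x<y<w\leq x\Omega$.

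We claim that $Y$ is connected and simply connected. For $i\in\ZZ$ define $p_i\colon X\to X$ by $p_i(x)=x\wedge\Omega^i$. If $x\leq y\leq x\Omega$, then
\begin{equation}\label{eq:square}
p_i(x)\ \leq\ p_i(y),\,p_{i+1}(x)\ \leq\ p_{i+1}(y)\ \leq\ p_i(x)\,\Omega.
\end{equation}
Moreover $p_i(x)=x$ for $i\gg0$ and $p_i(x)=\Omega^i$ for $i\ll0$. Taking $y=x$, we see that $x$ is joined to a power of $\Omega$, hence to $1$. By~\eqref{eq:square}, each $p_i$ sends an edge to an edge or a vertex. Its images under $p_i$ and $p_{i+1}$ are opposite sides of a square filled by two, possibly degenerate, triangles. So the images of a loop under all the $p_i$ are freely homotopic. They include the loop itself and a constant loop, which proves the claim.

The group $Z(a)$ acts freely on $Y$ by left multiplication. The map $x\mapsto a^x$ identifies the vertices of the quotient $\overline Y$ with the conjugates of $a$ in $I_m^k$. There is an edge labelled $s$ from $v$ to $v^s$ whenever $1<s\leq\Omega$ and $v^s\in I_m^k$. There is a triangle for any two consecutive edges whose labels satisfy $ss'\leq\Omega$. Being finite and connected, $\overline Y$ can be constructed starting from $a$. Multiplying labels along loops gives an isomorphism $\pi_1(\overline Y,a)\cong Z(a)$, whence the presentation. Finally $b$ is conjugate to $a$ if and only if it is a vertex of $\overline Y$, and a path from $a$ to $b$ provides a conjugator.
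\end{proof}

\subsection{Roots}

S.~J.~Lee~\cite[Section~8]{Lee} proved that roots can be extracted in Garside groups, and that an element has finitely many $k$-th roots up to conjugacy. Here is the version we need.

\begin{prop}\label{prop:roots}
Given $g\in G$ and $k\geq1$, one can compute a finite set $R(g,k)$ of $k$-th roots of $g$ such that every $k$-th root of $g$ is conjugate under $Z(g)$ to an element of $R(g,k)$. In particular, if $r^k=g$ and $Z(r)=Z(g)$, then $r\in R(g,k)$.
\end{prop}

\begin{proof}
Choose $m$ with $g\in I_m$. We first show that every $k$-th root $r$ of $g$ has a conjugate in $I_m$. Put $x_j=r^j\Omega^{m|j|}$ for $j\in\ZZ$. Since $g^{\pm1}\Omega^{mk}\in M$, we have $x_{j+k}\geq x_j$ for $j\geq0$ and $x_{j-k}\geq x_j$ for $j\leq0$. Thus $x=\bigwedge_{|j|<k}x_j$ is a lower bound for all the $x_j$. For every $j$ we have
\[
r^{\pm1}\Omega^mx_j\geq x_{j\pm1}\geq x.
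\]
Taking the meet over $|j|<k$ gives $r^{\pm1}\Omega^mx\geq x$, that is, $r^x\in I_m$.

For each $s\in I_m$ such that $s^k$ is conjugate to $g$, use Proposition~\ref{prop:cent} to find one $y$ with $(s^y)^k=g$. Let $R(g,k)$ consist of these elements $s^y$. Every $k$-th root of $g$ is conjugate to one of them, and an element conjugating one $k$-th root of $g$ to another commutes with $g$.
\end{proof}

\begin{rmq}\label{rmq:onto}
There is no comparable algorithm for generation. If $F_k$ is free of rank $k$, then $F_k\times\ZZ$ is a Garside group~\cite[Example~5]{DP}, and direct products of Garside groups are Garside groups. By a theorem of Miller (see~\cite[Section~IV.4]{LS}), one cannot decide whether a finite set generates $F_6\times F_6$. Hence one cannot decide whether a homomorphism $F_k\times\ZZ^2\to(F_6\times\ZZ)^2$ is onto, $k$ being part of the input.
\end{rmq}

\section{Recognizing torus knot groups}\label{sec:torus}

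For coprime $p,q\geq2$, the torus knot group is $G(p,q)=\langle\,x,y\mid x^p=y^q\,\rangle$; recall that $\B_3\cong G(2,3)$. Its abelianization is $\ZZ$, and its center is generated by $x^p$, whose image in $\ZZ$ is $pq$. For $n\geq3$ the abelianization of $\B_n$ is $\ZZ$, through the exponent sum, and the center is generated by the full twist $z$, of exponent sum $n(n-1)$.

Let $G=G(M)$. We can check whether $G$ is trivial or infinite cyclic, by testing commutativity and computing the abelianization. This disposes of $\B_1$ and $\B_2$. If $G$ is one of the remaining groups of Theorem~\ref{main}, then its abelianization is $\ZZ$ and $\Omega$ has nonzero image in it. These conditions can be checked too, and we assume them in this section and the next.

\begin{nota}\label{nota:ell}
Let $\ell\colon G\to\ZZ$ be the surjection with $L:=\ell(\Omega)>0$.
\end{nota}

If $G\cong G(p,q)$ then $pq$ divides $L$, and if $G\cong\B_n$ then $n(n-1)$ divides $L$. So there are only finitely many groups with which $G$ has to be compared. Note also that if $\ell(c)\neq0$, then $g\in\langle c\rangle$ if and only if $\ell(c)$ divides $\ell(g)$ and $g=c^{\ell(g)/\ell(c)}$. Hence the word problem in $Z(c)/\langle c\rangle$ is solvable.

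\begin{lemma}\label{lem:vfree}
Let $\Lambda$ be $\ZZ/p*\ZZ/q$ or $\ZZ/2*\ZZ$. Given a finite presentation of a group $Q$ and a solution to its word problem, one can decide whether $Q\cong\Lambda$, and if so find an isomorphism.
\end{lemma}

\begin{proof}
The group $\Lambda$ has a free subgroup of index $pq$ in the first case, and of index $2$ in the second. List the subgroups of $Q$ of that index, with their Reidemeister--Schreier presentations. By Groves and Wilton~\cite[Corollary~4.3]{GW}, freeness can be decided from a finite presentation and a solution to the word problem. If none of these subgroups is free, then $Q\not\cong\Lambda$. Otherwise $Q$ is virtually free, hence hyperbolic, and the isomorphism problem for hyperbolic groups is solvable~\cite{DG}. An isomorphism which is known to exist is found by exhaustive search.
\end{proof}

\begin{prop}\label{prop:torus}
One can decide whether $G\cong G(p,q)$, and if so find an isomorphism.
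\end{prop}

\begin{proof}
We may assume that $k=L/pq$ is an integer. We claim that $G\cong G(p,q)$ if and only if $R(\Omega,k)$ contains a central element $c$ with $G/\langle c\rangle\cong\ZZ/p*\ZZ/q$. This can be tested by Lemma~\ref{lem:vfree}, and an isomorphism is then found by exhaustive search.

If $G\cong G(p,q)$, then one generator $c$ of the center satisfies $c^k=\Omega$. It lies in $R(\Omega,k)$ by Proposition~\ref{prop:roots}, and the quotient is as claimed. Conversely, given $c$, let $A$ and $B$ be the preimages in $G$ of the two free factors, so that $G=A*_{\langle c\rangle}B$. The group $A$ is abelian, being cyclic modulo a central subgroup. It is torsion-free and contains $\langle c\rangle$ with index $p$, so $A=\langle x\rangle$ with $x^p=c$. Likewise $B=\langle y\rangle$ with $y^q=c$. Thus $G\cong G(p,q)$.
\end{proof}

\section{Recognizing the braid group on $n$ strands}\label{sec:braid}

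Throughout this section $n\geq4$ and $d=\lfloor n/2\rfloor\geq2$.

\subsection{Some centralizers in the braid group}

\begin{nota}
For $1\leq i\leq2d-1$ set
\[
\begin{array}{lll}
\gamma=\sigma_1\sigma_2\cdots\sigma_{n-1}, & s_i=\sigma_i & \text{if }n=2d,\\[2pt]
\gamma=\sigma_1^2\sigma_2\cdots\sigma_{n-1}, & s_i=\sigma_{i+1} & \text{if }n=2d+1.
\end{array}
\]
In both cases put $\rho=\gamma^2$ and $\tau=s_1s_3\cdots s_{2d-1}$.
\end{nota}

View $\B_n$ as the mapping class group of a disc punctured at the vertices of a regular $2d$-gon, and also at its center if $n$ is odd. Then $\gamma$ is the rotation of the polygon by $\pi/d$, and the $s_i$ are the half-twists along consecutive sides. We have
\begin{equation}\label{eq:gamma}
\gamma^{2d}=z\qquad\text{and}\qquad s_i=\gamma^{i-1}s_1\gamma^{1-i}.
\end{equation}
So conjugation by $\rho$ permutes cyclically the $d$ commuting factors of $\tau$. In particular $\rho$ commutes with $\tau$. If $n$ is odd, we also have
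\begin{equation}\label{eq:odd}
\sigma_1^2=\gamma\,(s_1s_2\cdots s_{2d-1})^{-1}.
\end{equation}

\begin{lemma}\label{lem:seed}
Let $\Lambda=\langle\,a,b\mid a^2=1\,\rangle\cong\ZZ/2*\ZZ$.
\begin{enumerate}
\item There is an isomorphism $\Lambda\to Z(\rho)/\langle\rho\rangle$ sending $a$ and $b$ to the classes of $\gamma$ and $\tau$.
\item If $a$ and $w$ generate $\Lambda$, then $w=a^ib^{\pm1}a^j$ with $i,j\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By a theorem of Bessis, Digne and Michel~\cite{BDM} (see~\cite[Theorems~3.2 and~3.4]{GMWi}), lifting along the covering $\zeta\mapsto\zeta^d$ is an isomorphism from the $2$-strand braid group of the once-punctured disc onto $Z(\rho)$. The former is the Artin--Tits group $\langle\,t,\sigma\mid(t\sigma)^2=(\sigma t)^2\,\rangle$. Here $\sigma$ is a half-twist, which lifts to $\tau$, and $v=t\sigma$ is the rotation by $\pi$, which lifts to $\gamma$. In terms of $v$ and $\sigma$ the relation reads $v^2\sigma=\sigma v^2$. Hence $Z(\rho)=\langle\,\gamma,\tau\mid\gamma^2\tau=\tau\gamma^2\,\rangle$, and (1) follows.

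(2) As $w\notin\langle a\rangle$, we can write $w=a^iw'a^j$, where the reduced word of $w'$ in the letters $a,b,b^{-1}$ begins and ends with $b^{\pm1}$. Write this word as $cw_0c^{-1}$, with $w_0$ nonempty and $c$ as long as possible. Either $w_0=a$ and $w'$ has order two, or $cw_0^kc^{-1}$ is reduced for all $k\neq0$. In both cases every nontrivial power of $w'$ begins and ends with $b^{\pm1}$, and is at least as long as $w'$. Alternating products of $a$ and nontrivial powers of $w'$ are therefore reduced as written. Since $b$ is such a product, $w'$ has length one.
\end{proof}

We use two standard facts (see~\cite[Chapters~3 and~9]{FM}). A braid commuting with a product of nonzero powers of Dehn twists, about disjoint and pairwise non-isotopic essential curves, permutes the isotopy classes of these curves. A half-twist is determined by the boundary of a neighborhood of its arc, and its square is the Dehn twist about this curve. In particular
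\begin{equation}\label{eq:powers}
Z(\sigma_i^k)=Z(\sigma_i)\qquad\text{for all }k\geq1.
\end{equation}

\begin{lemma}\label{lem:split}
Let $C=Z(\tau)\cap Z(s_1)$.
\begin{enumerate}
\item The subgroup $C$ has index $d$ in $Z(\tau)$.
\item Its centralizer $Z(C)$ in $\B_n$ is free abelian with basis $s_1,\tau,z$.
\item For every $x\in s_1\langle\tau,z\rangle$ we have
\[
s_1^d=\tau\,x^d\,\Big(\prod_{j=0}^{d-1}\rho^jx\rho^{-j}\Big)^{-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_d$ be disjoint twice-punctured discs supporting $s_1,s_3,\dots,s_{2d-1}$. Then $\tau^2$ is the product of the Dehn twists about their boundaries. So $Z(\tau)$ permutes the $D_j$ up to isotopy, and permutes the $s_{2j-1}$ accordingly by conjugation. The action is transitive because $\rho\in Z(\tau)$, and $C$ is a point stabilizer. This proves (1).

Let $P\subseteq C$ be the group of braids preserving each $D_j$. Collapsing each $D_j$ to a puncture gives a surjection $\pi$ from $P$ onto the pure braid group on $n-d\geq2$ strands. Its kernel is free abelian on $s_1,s_3,\dots,s_{2d-1}$ (see~\cite[Section~5]{GMWi}). The element $\pi(z)$ is the full twist, which generates the infinite cyclic center of that pure braid group. Hence $z,s_1,s_3,\dots,s_{2d-1}$ are independent, and since $d\geq2$ so are $s_1,\tau,z$. These three elements centralize $C$.

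Conversely let $g\in Z(C)$. It commutes with each $s_{2j-1}$, so it lies in $P$, where it is central. Thus $\pi(g)$ is a power of $\pi(z)$, and $g=z^e\prod_js_{2j-1}^{e_j}$. Any two of $D_2,\dots,D_d$ are exchanged by a braid preserving all the other $D_j$. Such a braid lies in $C$, so $e_2=\dots=e_d$. This proves (2).

For (3), write $x=s_1w$ with $w\in\langle\tau,z\rangle$. The element $w$ commutes with $\rho$ and with the factors of $\tau$. So $x^d=s_1^dw^d$, while the product over $j$ equals $\tau w^d$.
\end{proof}

\subsection{Finding the Artin generators}

We now perform the same constructions in the Garside group $G$ of Notation~\ref{nota:ell}, without knowing whether it is a braid group.

\begin{prop}\label{prop:candidates}
One can compute a finite set of homomorphisms $\B_n\to G$ which contains an isomorphism whenever $G\cong\B_n$.
\end{prop}

\begin{proof}
We may assume that $k=L/(n(n-1))$ is an integer. We describe a procedure in four steps. Each step terminates for every $G$ and involves finitely many choices, all of which are explored.

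Alongside, we check that if $G\cong\B_n$, then one sequence of choices, called the \emph{good branch}, produces an isomorphism. In that case fix an isomorphism $u\colon\B_n\to G$. Composing with the automorphism $\sigma_i\mapsto\sigma_i^{-1}$ if needed, we assume that $\ell\circ u$ is the exponent sum. Then $u(z)^k=\Omega$.

\smallskip\noindent\textbf{Step 1: the rotation.}
Choose $\gamma'\in R(\Omega,2dk)$, and put $\rho'=\gamma'^{\,2}$ and $z'=\gamma'^{\,2d}$. Note that $\ell(\gamma')>0$.

By~\eqref{eq:gamma}, $u(\gamma)$ is a $2dk$-th root of $\Omega$. After composing $u$ with an inner automorphism, we therefore have $\gamma'=u(\gamma)$ for one choice. From now on $u$ is not modified.

\smallskip\noindent\textbf{Step 2: the product of half-twists.}
Compute a presentation of $Z(\rho')$ by Proposition~\ref{prop:cent}. An element known to lie in this subgroup can be written in its generators by exhaustive search. So we get a presentation of $Q=Z(\rho')/\langle\rho'\rangle$, whose word problem is solvable since $\ell(\rho')\neq0$. Using Lemma~\ref{lem:vfree}, abandon the branch unless $Q\cong\Lambda$.

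The class of $\gamma'$ in $Q$ has order two, as $0<\ell(\gamma')<\ell(\rho')$, and all involutions of $\Lambda$ are conjugate to $a$. Hence we can find an isomorphism $\theta\colon\Lambda\to Q$ sending $a$ to the class of $\gamma'$; fix one. Each of the eight classes $\theta(a^ib^{\pm1}a^j)$ contains at most one element on which $\ell$ takes the value $d$, and it can be computed. Choose $\tau'$ among these elements.

On the good branch, the classes of $\gamma'$ and $u(\tau)$ generate $Q\cong\Lambda$ by Lemma~\ref{lem:seed}(1). By Lemma~\ref{lem:seed}(2), $u(\tau)$ lies in one of the eight classes. Since $\ell(u(\tau))=d$, one choice is $\tau'=u(\tau)$.

\smallskip\noindent\textbf{Step 3: a power of one half-twist.}
Compute a presentation of $Z(\tau')$, and generators for each of its finitely many subgroups of index $d$. Choose one such subgroup $C'$, and compute a presentation of $A=Z(C')$. Abandon the branch unless $\tau'$ and $z'$ commute with the generators of $C'$. Compute the quotient of the abelianization of $A$ by the images of $\tau'$ and $z'$, and abandon the branch unless it is infinite cyclic. Fix $x_0\in A$ mapping to a generator, choose $x\in\{x_0,x_0^{-1}\}$, and put
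\[
y=\tau'\,x^d\,\Big(\prod_{j=0}^{d-1}\rho'^{\,j}x\rho'^{\,-j}\Big)^{-1}.
\]

On the good branch, one choice is $C'=u(C)$ by Lemma~\ref{lem:split}(1). By Lemma~\ref{lem:split}(2) it is not abandoned, and one choice of $x$ lies in $u(s_1\langle\tau,z\rangle)$. By Lemma~\ref{lem:split}(3) we then have $y=u(s_1)^d$, whichever $x_0$ was fixed.

\smallskip\noindent\textbf{Step 4: the generators.}
Choose $s_1'\in R(y,d)$ and put $s_i'=\gamma'^{\,i-1}s_1'\gamma'^{\,1-i}$. If $n$ is even, form the tuple $(s_1',\dots,s_{2d-1}')$. If $n$ is odd, choose also
\[
s_0'\in R\big(\gamma'(s_1's_2'\cdots s_{2d-1}')^{-1},\,2\big)
\]
and form the tuple $(s_0',s_1',\dots,s_{2d-1}')$. If the tuple satisfies the braid relations, output the corresponding homomorphism $\B_n\to G$.

On the good branch, $Z(y)=Z(u(s_1))$ by~\eqref{eq:powers}. By the last assertion of Proposition~\ref{prop:roots}, one choice is $s_1'=u(s_1)$, and then $s_i'=u(s_i)$ by~\eqref{eq:gamma}. If $n$ is odd, then~\eqref{eq:odd} and~\eqref{eq:powers} show in the same way that one choice is $s_0'=u(\sigma_1)$. So the good branch outputs $u$.
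\end{proof}

\subsection{Testing a homomorphism}

Let $\nu=n(n-1)/2$ and $\FF=\mathbb{Q}(q,t)$, where $q$ and $t$ are indeterminates. Let $\kappa\colon\B_n\to\GL_\nu(\ZZ[q^{\pm1},t^{\pm1}])$ be the Lawrence--Krammer representation, given by the explicit matrices of~\cite[Section~3]{Kra}. Its faithfulness is due to Bigelow~\cite{Big} and Krammer. We need Krammer's more precise statement.

\begin{theorem}[{\cite[Theorems~B and~C]{Kra}}]\label{thm:krammer}
The representation $\kappa$ is faithful. If $i$ and $j$ are the lowest and highest exponents of $t$ occurring in $\kappa(\beta)$, then the word length of $\beta$ with respect to the simples of $\B_n^+$ and their inverses is $\max(j-i,\,j,\,-i)$.
\end{theorem}

It follows that one can decide whether a matrix in $\GL_\nu(\FF)$ lies in $\kappa(\B_n)$, and find its preimage. Indeed its entries must be Laurent polynomials, and their exponents leave finitely many braids to try.

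\begin{prop}\label{prop:test}
Given a finite presentation of a group $H$, a solution to its word problem and a homomorphism $u\colon\B_n\to H$, one can decide whether $u$ is an isomorphism.
\end{prop}

\begin{proof}
Let $h_1,\dots,h_k$ be the generators of $H$, and let $w_i$ be a word representing $u(\sigma_i)$. Take $\nu\times\nu$ matrices of indeterminates $X_j$ and $Y_j$, to be substituted for $h_j$ and $h_j^{-1}$. Let $\mathcal{O}$ be the commutative $\FF$-algebra generated by their entries, subject to
\[
X_jY_j=1,\qquad w_i(X,Y)=\kappa(\sigma_i),\qquad r(X,Y)=1\text{ for each relator }r\text{ of }H.
\]
For every commutative $\FF$-algebra $E$, the algebra homomorphisms $\mathcal{O}\to E$ correspond to the representations $\lambda\colon H\to\GL_\nu(E)$ with $\lambda\circ u=\kappa$. We run three tests.

First, check with a Gr\"obner basis that $\dim_\FF\mathcal{O}=1$. This holds if $u$ is an isomorphism. Indeed there is then exactly one homomorphism $\mathcal{O}\to E$ for each $E$, so $\mathcal{O}$ is the initial $\FF$-algebra. If the test is passed, the Gr\"obner basis gives the values in $\FF$ of the indeterminates, hence the unique $\lambda\colon H\to\GL_\nu(\FF)$ with $\lambda\circ u=\kappa$.

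Second, check that each $\lambda(h_j)$ lies in $\kappa(\B_n)$. This holds if $u$ is an isomorphism, as then $\lambda=\kappa\circ u^{-1}$. If the test is passed, we obtain an explicit homomorphism $v=\kappa^{-1}\circ\lambda\colon H\to\B_n$ with $v\circ u=\mathrm{id}$.

Third, use the word problem in $H$ to check that $u(v(h_j))=h_j$ for all $j$. This holds if and only if $u$ is an isomorphism.
\end{proof}

This proof does not use the hypothesis $n\geq4$, and we shall also apply the proposition with $n=3$.

\begin{proof}[Proof of Theorem~\ref{main}]
By the beginning of Section~\ref{sec:torus}, it is enough to compare $G$ with finitely many groups $G(p,q)$ and $\B_n$, $n\geq4$. The former are handled by Proposition~\ref{prop:torus}. For the latter, compute the finite set of Proposition~\ref{prop:candidates} and apply Proposition~\ref{prop:test} to each of its elements.
\end{proof}

\section{Garside structures on the braid group}\label{sec:structures}

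Let $M$ be a Garside structure on a group $K$ with infinite cyclic center. Then $\Omega$ is a positive power of a generator $c$ of the center. By Lemma~\ref{lem:center}, $c$ is a Garside element of $M$, and $c^{-1}\notin M$ since $M$ has no nontrivial invertible element. We call the table of $(M,c)$ the \emph{central table} of $M$. Its cardinality is the size of $M$.

\begin{proof}[Proof of Corollary~\ref{cor:list}]
An automorphism of $K$ carrying one Garside structure to another induces an isomorphism of their central tables. Conversely an isomorphism of central tables extends to an automorphism of $K$ carrying one structure to the other, because both tables present $K$.

Use Proposition~\ref{prop:table} to list the tables with $N$ elements up to isomorphism. By Theorem~\ref{main}, keep those whose group is isomorphic to $K$, and compute an isomorphism for each. Among them, keep those whose greatest element is sent to a generator of the center of $K$. The images of the corresponding monoids form the required list.
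\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $M$ is a graded Garside structure on $\B_n$, then $z^{-1}\notin M$, so $z$ is a Garside element of $M$.

(1) Let $S$ be the given set and $M$ the submonoid it generates. An element of $M$ of exponent sum $e$ is a product of at most $e$ elements of $S$. So membership in $M$ is decidable, and
\[
D=\{x\in M\mid x^{-1}z\in M\}
\]
is finite and computable. Endow $D$ with the partial product induced by $\B_n$, and consider the following conditions.
\begin{enumerate}
\item[(a)] We have $z\in M$, and every element of $S$ is a product of elements of $D$.
\item[(b)] The set $D$ is the table of a Garside monoid $M'$.
\item[(c)] The homomorphism $f\colon G(M')\to\B_n$ induced by $D\subseteq\B_n$ is an isomorphism.
\end{enumerate}
If $M$ is a Garside structure, then it is graded, $D$ is its central table, and all three conditions hold. Conversely, if they hold, then $f$ maps $M'$ isomorphically onto the submonoid generated by $D$, which is $M$. So $M$ is a Garside structure.

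Condition (a) is decidable by considering exponent sums, and (b) by Proposition~\ref{prop:table}. For (c), apply Theorem~\ref{main} to $M'$. If $G(M')\not\cong\B_n$, then (c) fails. Otherwise we get an isomorphism $u\colon\B_n\to G(M')$, and Proposition~\ref{prop:test} decides whether $f\circ u$ is an isomorphism.

(2) Let $M\subseteq\B_n^+$ be a Garside structure. Its atoms divide $z$ in $M$, hence in $\B_n^+$. So $M$ is generated by a subset of the finite set of nontrivial divisors of $z$ in $\B_n^+$. Apply (1) to each such subset.

(3) If $M$ is graded with $r$ atoms, then each divisor of $z$ is a product of at most $n(n-1)$ atoms. So $M$ has size at most $(r+1)^{n(n-1)}$. List the structures of at most this size by Corollary~\ref{cor:list}. Automorphisms of $\B_n$ preserve the exponent sum up to sign, and both signs occur. It therefore suffices to keep the structures with $r$ atoms whose exponent sums are all positive or all negative.
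\end{proof}

We end with two cases which our arguments do not reach. The proof of Theorem~\ref{main2}(1) uses the exponent sum to bound the factorizations of $z$, and gives nothing for an arbitrary finite set of braids. The proof of Theorem~\ref{main} starts from a periodic element whose centralizer is virtually free and non-elementary modulo its center. The pure braid group on four or more strands has no such element.

\begin{question}
Can one decide whether an arbitrary finite subset of $\B_n$ generates a Garside structure? Can pure braid groups, and all Artin--Tits groups of spherical type, be recognized among Garside groups?
\end{question}

\end{document}
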